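\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ih}{IH}
\DeclareMathOperator{\ic}{IC}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Real intersection homology and small resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of McCrory and Parusi\'nski that the real intersection homology of a variety is the mod $2$ homology of any small resolution.
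\end{abstract}

\maketitle

Let $\pi:\wt X\to X$ be a small resolution of a real algebraic variety. In response to a problem of Goresky and MacPherson \cite{gm3} (Problem 7), McCrory and Parusi\'nski \cite{rih} defined intersection homology groups of $X$ by means of semialgebraic chains and a good stratification. Their main theorem (\cite{rih}, Theorem 4.1) identifies these groups with $H_*(\wt X;\Z/2)$. We prove this theorem for every good stratification, with compact or closed supports. We also obtain their theorems that the groups do not depend on the stratification and agree with ordinary homology when $X$ is nonsingular (\cite{rih}, Theorems 2.7 and 3.3). We do not discuss the intersection pairing.

The only earlier proof we know is that of \cite{rih}, and we keep its geometric idea: chains of $\wt X$ are moved into general position and pushed down, and chains of $X$ are lifted by strict transform. That proof stratifies the map $\pi$ and passes to a good refinement, supplied by the equisingularity theorem of \cite{mpp}. It moves chains by Nash approximations of flows on a nonsingular compactification of $\wt X$. It controls the pseudoboundary of a chain, the set where arc-symmetry fails, by resolving the singularities of the chain.

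We need none of these tools. We write the perversity conditions in terms of a weighted dimension, which makes sense for any semialgebraic partition and can be pulled back by $\pi$. The complex of allowable chains of $X$ is then isomorphic to a subcomplex of the chains of $\wt X$. A single moving lemma shows both that this subcomplex computes $H_*(\wt X;\Z/2)$ and that a good stratification may be replaced by an arbitrary refinement. The lemma does not require homeomorphisms, so on $\wt X$ it is enough to translate and retract. Finally, the two properties of the pseudoboundary for which resolution was used follow from the substitution $s\mapsto -s$ in a Puiseux series.

From \cite{rih} and \cite{mpp} we use only definitions. (The theorem of \cite{mpp} shows that good stratifications exist, but it enters none of our proofs.) The results we quote are the basic properties of semialgebraic sets and chains, the existence of Nash tubular neighborhoods, and Puiseux's theorem.


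\section{Partitions and submersive families}

As in \cite{rih}, our varieties are embedded in affine or projective space. Since real projective varieties and their Zariski open subsets are affine (\cite{bcr}, 3.2.10, 3.4.4), we regard every variety as an algebraic subset of some $\R^r$. We write $I=[0,1]$.

We use the following facts about a nonempty semialgebraic set $A$ (\cite{bcr}, \S\S 2.8, 9.3). Its Zariski closure has the same dimension as $A$, and its frontier $\cl(A)\setminus A$ has smaller dimension. If $f:A\to B$ is semialgebraic, then $B_d=\{y\ ;\ \dim f\inv(y)=d\}$ is semialgebraic and $\dim f\inv (B_d)=\dim B_d+d$. For an arbitrary set $Z\subset \R^r$ we let $\dim Z$ be the least dimension of a semialgebraic set containing $Z$, with $\dim\emptyset=-\infty$.

An \emph{arc} is the germ at $0$ of a real analytic map $\gamma:\R\to\R^r$, and $\gamma(0)$ is its \emph{center}. Each of its halves, $t<0$ and $t>0$, lies either inside or outside any given semialgebraic set. An arc that is not contained in an algebraic set meets it at most for $t=0$. We call a map \emph{arc-analytic} if it is continuous and semialgebraic and takes arcs in its domain to arcs.

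A \emph{partition} of a variety $M$ will mean a finite partition into nonempty semialgebraic sets. Let $\mc S$ be a partition of $M$ into manifolds. A \emph{submersive family} for $\mc S$ is an arc-analytic map $\Psi:U\times M\to M$, where $U$ is an open ball about $0$ in some $\R^l$, such that
\begin{enumerate}
\item $\Psi(0,x)=x$ for all $x\in M$;
\item if $x\in S\in\mc S$, then $v\mapsto\Psi(v,x)$ is a submersion $U\to S$;
\item for each $v\in U$ the map $h_v:I\times M\to M$, $h_v(t,x)=\Psi(tv,x)$, is proper.
\end{enumerate}

A \emph{good stratification} has such a family by definition (\cite{rih}, \S 1; \emph{cf.}\ \cite{mpp}, \S 1). Condition (3) holds because that definition requires $(v,x)\mapsto(v,\Psi(v,x))$ to be a homeomorphism. We use nothing else about good stratifications.

Our second example is the family familiar from the proof of the transversality theorem (\cite{gp}, ch.\ 2, \S 3).

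\begin{prop}\label{translate}
If $M\subset \R^r$ is a nonsingular variety of pure dimension, the trivial partition $\{M\}$ has a submersive family.
\end{prop}

\begin{proof}
There is an open semialgebraic neighborhood $\Omega$ of $M$ with an analytic semialgebraic retraction $\rho:\Omega\to M$ (\cite{bcr}, 8.9.5). Shrink $\Omega$ so that $\rho$ is a submersion and $|\rho(y)-y|<1$. A continuous semialgebraic function on a closed set has polynomial growth (\cite{bcr}, 2.6.2). So for suitable $c\in(0,1]$ and $m\in\mathbb N$, the function $\varepsilon(x)=c(1+|x|^2)^{-m}$ is at most $\dist(x,\R^r\setminus\Omega)$ on $M$. For $v\in\R^r$ with $|v|<1$, set
$$
\Psi(v,x)=\rho(x+\varepsilon(x)v).
$$
Conditions (1) and (2) are clear, and (3) follows from $|\Psi(v,x)-x|<2$.
\end{proof}


\section{Allowable chains and weighted dimension}

We identify a semialgebraic chain with its support. Thus a \emph{$k$-chain} of $M$ is a closed semialgebraic subset of pure dimension $k$, possibly empty. The sum of two $k$-chains is the closure of their symmetric difference. If $C$ is triangulated, $\p C$ is the union of the $(k-1)$-simplices that are faces of an odd number of $k$-simplices. A proper continuous semialgebraic map $f$ induces a chain map $f_*$. Outside a set of dimension less than $k$, the fibers of $f|C$ are finite and $f_*C$ consists of the points whose fiber has odd cardinality. For these facts see \cite{weight} (Appendix).

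The complex of all chains computes $H^{cl}_*(M;\Z/2)$, homology with closed supports, and the complex of compact chains computes $H_*(M;\Z/2)$. Our arguments apply equally to both. We fix one type of support and write $C_*(M)$ and $H_*(M)$ for the complex and its homology.

We say that an arc $\gamma$ \emph{leaves} the $k$-chain $C$ if $\gamma(t)\in C$ for small $t<0$ and $\gamma(t)\notin C$ for small $t>0$. The \emph{pseudoboundary} $\Sigma C$ is the closed subset of $C$ defined as follows: $x\notin\Sigma C$ if there are a neighborhood $N$ of $x$ and an algebraic set $V$ with $\dim V<k$ such that every arc centered in $N$ that leaves $C$ is contained in $V$. This is the definition of \cite{rih} (\S 2), based on Kurdyka's arc-symmetric sets \cite{kurdyka}, with the exceptional set $V$ replaced by its Zariski closure. We have
\begin{gather}
\dim\Sigma C<k,\label{sdim}\\
\Sigma(A+B)\subset\Sigma A\cup\Sigma B,\label{ssum}\\
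\Sigma(I\times C)\subset(\{0,1\}\times C)\cup((0,1)\times\Sigma C).\label{sprod}
\end{gather}
Indeed, no arc leaves $C$ at a point where $C$ is an analytic manifold, which gives \eqref{sdim}. For \eqref{ssum}, note that $A+B$ equals the symmetric difference outside an algebraic set of dimension less than $k$. An arc that leaves $A+B$ and is not contained in this set must leave $A$ or $B$, possibly after reversing $t$. For \eqref{sprod}, an arc that leaves $I\times C$ at a point of $(0,1)\times C$ projects to an arc that leaves $C$, so we may use $\R\times V$ as exceptional set.

Two further properties are proved in the Appendix. For every chain $C$ and every proper arc-analytic map $f$,
\begin{gather}
\Sigma f_*C\subset f(\Sigma C),\label{simage}\\
\p C\subset\Sigma C.\label{sbdry}
\end{gather}

A \emph{weighted dimension} on $M$ is a function $w$ from subsets of $M$ to $\R\cup\{-\infty\}$ such that
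$$
w(\emptyset)=-\infty,\qquad w(Z\cup Z')=\max(w(Z),w(Z')),\qquad w(Z)\ge\dim Z.
$$
A $k$-chain $C$ is \emph{$w$-admissible} if
\begin{equation}\label{adm}
w(C)\le k\quad\text{and}\quad w(\Sigma C)<k.
\end{equation}
It is \emph{$w$-allowable} if both $C$ and $\p C$ are $w$-admissible. By \eqref{ssum} a sum of admissible chains is admissible, so the allowable chains form a subcomplex $C^w_*(M)$. By \eqref{sdim} we have $C_*^{\dim}(M)=C_*(M)$.

Let $\mc S$ be a partition of the variety $X$. For $S\in\mc S$ let $\codim S=\dim X-\dim S$, and put
$$
a(S)=\begin{cases}0&\text{if }\codim S=0,\\ \frac12(\codim S+1)&\text{if }\codim S>0.\end{cases}
$$
We define a weighted dimension on $X$ by
$$
w_{\mc S}(Z)=\max_{S\in\mc S}\,\bigl(\dim(Z\cap S)+a(S)\bigr).
$$
For $w=w_{\mc S}$, the conditions \eqref{adm} are automatic on the pieces of codimension $0$. On the other pieces they read
$$
\dim(C\cap S)<k-\tfrac12\codim S,\qquad \dim(\Sigma C\cap S)\le k-\tfrac12\codim S-1,
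$$
and these are the perversity conditions of \cite{rih}. We write $\ic^{\mc S}_*(X)$ for the complex of $w_{\mc S}$-allowable chains and $\ih^{\mc S}_*(X)$ for its homology. When $\mc S$ is a good stratification, this is the real intersection homology of McCrory and Parusi\'nski.


\section{General position}

\begin{prop}[Moving lemma]\label{moving}
Let $\mc S$ be a partition of the variety $M$ that has a submersive family, and let $w=w_{\mc S}$. Let $\mc T$ be a partition refining $\mc S$, and let $u\ge w$ be a weighted dimension such that
\begin{equation}\label{cost}
u(Z)\le w(Z)+\dim S-\dim T
\end{equation}
whenever $Z\subset T\subset S$ with $T\in\mc T$ and $S\in\mc S$. Then the inclusion $C^u_*(M)\subset C^w_*(M)$ induces an isomorphism in homology.
\end{prop}

We begin with the usual dimension count (\emph{cf.}\ \cite{mpp}, \S 1).

\begin{lem}\label{count}
Under these hypotheses, let $Z\subset M$. For all $v\in U\subset\R^l$ outside a set of dimension less than $l$,
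$$
u\bigl(h_v(\{1\}\times Z)\bigr)\le w(Z),\qquad u\bigl(h_v((0,1]\times Z)\bigr)\le w(Z)+1.
$$
\end{lem}

\begin{proof}
Since $u$ and $w$ take unions to maxima, we may assume that $Z$ lies in one piece $S\in\mc S$. Enlarging $Z$ within $S$ without changing its dimension, we may assume that it is semialgebraic. Let $P$ be $\{1\}\times Z$ or $(0,1]\times Z$. Then $h_v(P)\subset S$. Let $T\in\mc T$ be contained in $S$, let $c=\dim S-\dim T$, and let
$$
Q=\{(v,y)\in U\times P\ ;\ h_v(y)\in T\}.
$$
For $y=(t,x)\in P$ we have $t\ne0$, so $v\mapsto h_v(y)$ is a submersion $U\to S$. Hence the fibers of $Q\to P$ have dimension at most $l-c$, and $\dim Q\le\dim P+l-c$. For $v$ outside a set of dimension less than $l$, the fiber of $Q$ over $v$ therefore has dimension at most $\dim P-c$, and so does its image $h_v(P)\cap T$. By \eqref{cost},
$$
u(h_v(P)\cap T)\le \dim P+a(S).
$$
Since $w(Z)=\dim Z+a(S)$, the lemma follows on taking the maximum over $T$.
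\end{proof}

\begin{proof}[Proof of Proposition \ref{moving}]
We show that $C^w_*(M)/C^u_*(M)$ is acyclic. A cycle of this quotient is represented by a $w$-allowable $k$-chain $C$ such that $\p C$ is $u$-admissible. Choose $v$ so that Lemma \ref{count} holds for the four sets $C$, $\Sigma C$, $\p C$, $\Sigma\p C$. Put $h=h_v$ and $g(x)=h(1,x)$. Then $g_*C$ is $u$-admissible, by the lemma and \eqref{simage}.

Let $A$ be $C$ or $\p C$, let $j$ be $k$ or $k-1$ accordingly, and let $DA=h_*(I\times A)$. By \eqref{sprod} and \eqref{simage},
\begin{align*}
DA&\subset A\cup h((0,1]\times A),\\
\Sigma DA&\subset A\cup h(\{1\}\times A)\cup h((0,1]\times\Sigma A).
\end{align*}
Since $A$ is $w$-admissible, the lemma shows that the terms other than $A$ have $u\le j+1$ in the first line and $u<j+1$ in the second. As $u(\p C)\le k-1$, the chain $D\p C$ is $u$-admissible. As $w(C)\le k$ and $w\le u$, the chain $DC$ is $w$-admissible. Now
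$$
\p DC=C+C',\qquad\text{where } C'=g_*C+D\p C.
$$
The chain $C'$ is $u$-admissible and $\p C'=\p C$, so $C'$ is $u$-allowable. The same formula shows that $DC$ is $w$-allowable. Thus $C$ is a boundary in the quotient.
\end{proof}

\begin{thm}\label{refinement}
Let $\mc S$ be a good stratification of $X$, and let $\mc T$ be any partition refining $\mc S$. Inclusion of chains induces an isomorphism $\ih^{\mc T}_*(X)\to\ih^{\mc S}_*(X)$. In particular, all good stratifications, for all embeddings of $X$, give canonically isomorphic groups.
\end{thm}

\begin{proof}
In codimensions $0,1,2,3,\dots$ the function $a$ takes the values $0,1,\frac32,2,\dots$. So $0\le a(T)-a(S)\le\dim S-\dim T$ for $T\subset S$, and Proposition \ref{moving} applies with $u=w_{\mc T}$.

The complex $\ic_*^{\mc T}(X)$ does not depend on the embedding, because isomorphisms of varieties preserve arcs and dimension. Two good stratifications are compared through the partition formed by the nonempty intersections of their strata. Any finer partition gives the same isomorphism, so these isomorphisms are compatible with composition.
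\end{proof}


\section{Small resolutions}

Let $X$ be a variety of dimension $n$. A \emph{resolution} of $X$ is a proper regular map $\pi:\wt X\to X$, with $\wt X$ nonsingular of pure dimension $n$, that is an isomorphism over the complement of a subvariety $Y$ with $\dim Y<n$. We put $E=\pi\inv(Y)$. The resolution is \emph{small} if
\begin{equation}\label{small}
\dim\{x\in X\ ;\ \dim\pi\inv(x)\ge i\}<n-2i\qquad\text{for all } i\ge1.
\end{equation}
We do not assume that $X$ is compact, irreducible or pure dimensional, or that $\pi$ is onto.

A partition $\mc T$ of $X$ is \emph{adapted} to $\pi$ if $Y$ is a union of pieces and $\dim\pi\inv(x)$ has a constant value $d(T)$ on each piece $T$. Every partition has an adapted refinement, obtained by intersecting its pieces with $Y$, with $X\setminus Y$, and with the level sets of the fiber dimension.

\begin{thm}[McCrory--Parusi\'nski]\label{smallres}
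Let $\pi:\wt X\to X$ be a small resolution, and let $\mc S$ be either a good stratification of $X$ or a partition adapted to $\pi$. With compact or with closed supports, $\pi$ induces canonical isomorphisms
$$
\pi_k:H_k(\wt X)\overset{\approx}{\longrightarrow}\ih^{\mc S}_k(X),\qquad k\ge0.
$$
\end{thm}

Taking $\pi$ to be the identity, or taking a partition adapted to two resolutions at once, we obtain the following.

\begin{cor}\label{two}
(a) If $X$ is nonsingular and pure dimensional, then $\ih^{\mc S}_*(X)\cong H_*(X)$.

(b) Any two small resolutions of a variety have canonically isomorphic homology with $\Z/2$ coefficients.\qed
\end{cor}

Part (b) was asked for in \cite{gm3}. Before \cite{rih} it was announced by Totaro \cite{totaro} and proved by van Hamel \cite{vanhamel}, who used equivariant cohomology. Hone \cite{hone} has recently obtained it from a self-dual complex of sheaves constructed by resolution of singularities. Those arguments do not involve the groups $\ih_*^{\mc S}(X)$. The case of closed supports in Theorem \ref{smallres} is stated in \cite{rih2} (\S 1), and the model for the theorem is the complex case, \cite{gm2} (\S 6.2).

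\begin{proof}[Proof of Theorem \ref{smallres}]
Let $\mc T$ be an adapted partition, and for $Z\subset\wt X$ put
$$
u(Z)=w_{\mc T}(\pi(Z)).
$$
The nonempty sets $\wt T=\pi\inv(T)$, $T\in\mc T$, form a partition of $\wt X$. If $\wt T\neq\emptyset$ and $\codim T>0$, then $2d(T)<\codim T$. This is trivial for $d(T)=0$ and follows from \eqref{small} otherwise. We rewrite it as
\begin{equation}\label{twoineq}
d(T)+1\le a(T)\le\codim T-d(T).
\end{equation}
For $Z\subset\wt T$ we have $\dim\pi(Z)\le\dim Z\le\dim\pi(Z)+d(T)$, and $\codim\wt T=\codim T-d(T)$. So the two inequalities in \eqref{twoineq} give
\begin{align}
u(Z)&\ge\dim Z+1&&\text{for } Z\subset E,\label{lower}\\
u(Z)&\le\dim Z+\codim\wt T&&\text{for } Z\subset\wt T.\label{upper}
\end{align}
The second also holds when $\codim T=0$, since then $a(T)=0$. Outside $E$ the map $\pi$ preserves dimension, so \eqref{lower} shows that $u\ge\dim$. Thus $u$ is a weighted dimension on $\wt X$.

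\begin{lem}\label{iso}
The map $\pi_*$ is an isomorphism of complexes $C^u_*(\wt X)\to\ic^{\mc T}_*(X)$.
\end{lem}

\begin{proof}
By \eqref{simage}, $\pi_*$ takes $u$-admissible chains to $w_{\mc T}$-admissible chains, so it gives a map of these complexes. By \eqref{lower}, a $u$-admissible $k$-chain meets $E$ in dimension less than $k$. It is therefore the closure of its part outside $E$, and so the map is injective.

For surjectivity we use the strict transform $s(C)=\cl(\pi\inv(C\setminus Y))$, as in \cite{rih} (Lemma 4.5). Let $C$ be a $w_{\mc T}$-admissible $k$-chain. Then $\dim(C\cap Y)<k$, so $\pi_*s(C)=C$. Clearly $\pi(s(C))\subset C$, and we claim that
\begin{equation}\label{strict}
\pi(\Sigma s(C))\subset\Sigma C.
\end{equation}
Let $x\notin\Sigma C$, with $N$ and $V$ as in the definition of $\Sigma C$. The set $s(C)\cap\pi\inv(V\cup Y)$ has dimension less than $k$, because its part outside $E$ embeds in $V$ and its part in $E$ is the frontier of $\pi\inv(C\setminus Y)$. Let $\wt V$ be its Zariski closure. Let $\gamma$ be an arc centered in $\pi\inv(N)$, not contained in $\wt V$, whose negative half lies in $s(C)$. Then $\gamma$ lies in $\wt X$, and the negative half of $\pi\gamma$ lies in $C\setminus(V\cup Y)$. By the choice of $V$, and since $Y$ is algebraic, the positive half of $\pi\gamma$ lies in $C\setminus Y$. So $\gamma$ does not leave $s(C)$. This proves \eqref{strict}, and hence $s(C)$ is $u$-admissible.

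The $(k-1)$-chains $\p s(C)$ and $s(\p C)$ agree outside $E$. By \eqref{sbdry} and \eqref{lower},
$$
\dim(\p s(C)\cap E)\le u(\Sigma s(C))-1<k-1.
$$
So both chains are the closures of their parts outside $E$, and they are equal. If $C$ is allowable, then $s(\p C)$ is $u$-admissible by the preceding paragraph, and so $s(C)$ is $u$-allowable.
\end{proof}

By Proposition \ref{translate} the trivial partition of $\wt X$ has a submersive family. Its weighted dimension is $\dim$, and \eqref{upper} is the hypothesis \eqref{cost} for the refinement $\{\wt T\}$. By Proposition \ref{moving} and Lemma \ref{iso}, both maps
\begin{equation}\label{zigzag}
C_*(\wt X)\hookleftarrow C^u_*(\wt X)\xrightarrow{\ \pi_*\ }\ic^{\mc T}_*(X)
\end{equation}
induce isomorphisms in homology. This proves the theorem for adapted partitions. If $\mc S$ is a good stratification, take $\mc T$ to be an adapted refinement of $\mc S$ and apply Theorem \ref{refinement}.

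Refining $\mc T$ replaces the last two complexes in \eqref{zigzag} by subcomplexes, and the maps by their restrictions. Since any two choices of $\mc T$ have a common refinement, $\pi_k$ does not depend on the choice.
\end{proof}

\begin{rem}
If a cycle $\wt C$ and its pseudoboundary are in general position with the sets $\wt T$, then $\wt C$ is $u$-admissible by \eqref{upper}, and $\pi_k$ takes its class to the class of $\pi_*\wt C$. So $\pi_k$ is the isomorphism constructed in \cite{rih}.
\end{rem}


\section{Appendix: half-branches and the pseudoboundary}

It remains to prove \eqref{simage} and \eqref{sbdry}. In \cite{rih} (Propositions 7.5 and 7.1) they are deduced from resolution of singularities, the first for regular maps. We use instead the classical pairing of the half-branches of a real curve (\emph{cf.}\ \cite{milnor}, \S 3). Puiseux arguments of this kind have been used for arc-symmetric sets since \cite{kurdyka}.

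We need Puiseux's theorem in the following form (\cite{loj}, \cite{vdd}). Let $G\subset\R\times\R^r$ be a bounded semianalytic set with finite fibers over the first coordinate $t$. For small $\varepsilon>0$, the part of $G$ over $0<|t|<\varepsilon$ is a finite disjoint union of \emph{half-branches}. Each half-branch is the graph of a continuous map on $(0,\varepsilon)$ or $(-\varepsilon,0)$, and near $t=0$ it has a parametrization
\begin{equation}\label{puiseux}
s\mapsto(\sigma s^q,\xi(s)),\qquad s>0,
\end{equation}
where $\sigma=\pm1$, $q$ is a positive integer, and $\xi$ is an arc. This parametrization is unique if we require it to be \emph{primitive}, meaning that $q$ and the exponents occurring in $\xi$ have no common factor.

\begin{prop}\label{image}
If $C\subset\R^r$ is a $k$-chain and $f:C\to\R^m$ is proper and arc-analytic, then $\Sigma f_*C\subset f(\Sigma C)$.
\end{prop}

\begin{proof}
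The set $f(\Sigma C)$ is closed, so a point outside it has a compact neighborhood $N$ disjoint from it. Then $f\inv(N)$ is compact and misses $\Sigma C$. Hence a single algebraic set $V$ with $\dim V<k$ contains all arcs centered in $f\inv(N)$ that leave $C$. Choose an algebraic set $W\supset f(V\cap C)$ with $\dim W<k$, outside which the fibers of $f$ are finite and have odd cardinality exactly over $f_*C$. Let $\gamma$ be an arc centered in $N$ and not contained in $W$. We must show that $\gamma$ does not leave $f_*C$.

For small $\varepsilon$, the set
$$
G=\{(t,x)\in\R\times C\ ;\ 0<|t|<\varepsilon,\ f(x)=\gamma(t)\}
$$
has finite fibers over $t$. It is bounded because $f$ is proper, and it is semianalytic because the graph of $f$ is semialgebraic. For small $t>0$, the number of its half-branches is
$$
\#f\inv(\gamma(t))+\#f\inv(\gamma(-t)).
$$
So it suffices to show that this number is even.

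Let \eqref{puiseux} be the primitive parametrization of a half-branch. For small $s>0$ we have $\xi(s)\in C$ and
\begin{equation}\label{lift}
f(\xi(s))=\gamma(\sigma s^q).
\end{equation}
Thus $\xi$ is centered in $f\inv(N)$, and it is not contained in $V$, since $\gamma(\sigma s^q)\notin W$. It follows that $\xi(s)\in C$ for small $s<0$ as well. Both sides of \eqref{lift} are now analytic at $0$, so \eqref{lift} holds for small $s$ of either sign. Therefore
$$
s\mapsto(\sigma(-s)^q,\xi(-s)),\qquad s>0,
$$
is again the primitive parametrization of a half-branch of $G$. It differs from the first, for otherwise $q$ and all the exponents of $\xi$ would be even. So $s\mapsto-s$ defines an involution of the set of half-branches without fixed points.
\end{proof}

\begin{prop}\label{boundary}
If $C\subset\R^r$ is a $k$-chain, then $\p C\subset\Sigma C$.
\end{prop}

\begin{proof}
First suppose $r=k$. An open ball $N$ about a point of $\p C$ meets both the interior of $C$ and the complement of $C$. Given an algebraic set $V$ with $\dim V<k$, take a segment in $N$ from an interior point of $C$ not in $V$ to a point outside $C$. This segment leaves $C$ somewhere, and it meets $V$ in a finite set. Hence $\p C\subset\Sigma C$.

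In general, since $\Sigma C$ is closed, it suffices to show that it contains each point $x$ near which $\p C$ is a smooth $(k-1)$-manifold. The question is local, so we may cut $C$ by a ball about $x$ and assume that $C$ is compact. Let $Z=\p C\cup\Sigma C$. By \eqref{sdim}, the directions of the lines from $x$ to the other points of $Z$, together with the directions tangent to $\p C$ at $x$, form a subset of $\proj^{r-1}$ of dimension less than $k$. The kernel of a generic linear map $f:\R^r\to\R^k$ contains none of these directions. For such an $f$ we have $Z\cap f\inv(f(x))=\{x\}$, and $f|\p C$ is an immersion at $x$. By compactness, each point of $\p C$ near $x$ is then alone in its fiber of $f|\p C$. Using the case $r=k$ and Proposition \ref{image}, we get
$$
f(x)\in f_*\p C=\p f_*C\subset\Sigma f_*C\subset f(\Sigma C).
$$
Since $x$ is the only point of $Z$ over $f(x)$, we conclude that $x\in\Sigma C$.
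\end{proof}


\end{document}
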